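# The Optimal $k$-Strong Price of Anarchy in Covering and Concave Resource Allocation Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** When groups of up to $k$ out of $n$ agents can revise their actions together, the quality of the resulting equilibria depends on the objective that the groups maximize. Ferguson, Paccagnan, Pradelski, and Marden computed the $k$-strong price of anarchy of resource allocation games by a linear program, and placed the best value attainable by utility design between two further programs. We give three results.

1. Without design, we find the tight guarantee in closed form over all monotone submodular welfare functions of a given curvature.
2. With design, we find the optimal guarantee and an explicit optimal rule for covering games, and for the class of concave welfare rules of a given curvature, for all $2\le k<n$. The value for $(n,k)=(3,2)$ is irrational, which refutes a conjecture of those authors.
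3. As $k/n\to t>0$, the optimal covering guarantee tends to $1-\prod_{i\ge0}(1-t(1-t)^i)$. This limit is attainable for every monotone submodular welfare.

## I. Introduction

A designer of a multi-agent system can improve its equilibria by letting agents coordinate, or by changing the objective they pursue. The second option is well understood when agents act alone. In covering games, the rule of Gairing [4] raises the price of anarchy from $1/2$ to about $1-1/e$. Chandan, Paccagnan, and Marden [5] obtain $1-c/e$ for concave welfare rules of curvature $c$. Filmus and Ward [6], [7] develop the corresponding potentials for local search, first for coverage and then for submodular functions.

Ferguson, Paccagnan, Pradelski, and Marden [1], [2] combine the two options; see also [3] for congestion games and [10] for coalitional smoothness. Their main theorem evaluates the $k$-strong price of anarchy of a given welfare rule by a linear program. For the optimally designed objective they give lower bounds, the programs (Q$\zeta$) with $\zeta\le k$, and an upper bound, the program (Q$[k]$). These bounds need not agree when $1<k<n$. In [2] they conjecture that the upper bound is attained. They also ask for a closed-form optimal rule, and for closed-form bounds when $k$ is a constant fraction of $n$.

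We disprove the conjecture and answer both questions for covering games. The main difficulty is that the design problem is bilinear: one chooses both a rule and a weighting of the coalition sizes. We associate a Markov chain with each weighting and compare the stationary laws of these chains.

***Organization –*** Section II introduces the model and the chains. Section III treats agents who maximize the welfare, Section IV treats utility design, and Section V gives a transient guarantee. The two longer proofs are in the appendix.

## II. Preliminaries

### A. Collaborative Decision Making

Each agent $i\in N=[n]$ has a finite action set. The system has a welfare $W$, and the agents share a utility $U$. A joint action $a$ is a *$k$-strong Nash equilibrium* if $U(a'_\Gamma,a_{-\Gamma})\le U(a)$ for every $a'$ and every $\Gamma\subseteq N$ with $|\Gamma|\le k$. The *$k$-strong price of anarchy* $\mathrm{SPoA}_k$ is the least welfare of such an equilibrium divided by the optimal welfare $W^{\rm opt}$.

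In a *resource allocation game*, actions are sets of resources, resource $r$ has value $v_r\ge0$, and $|a|_r$ counts its users. A welfare rule $w$ and a utility rule $u$ on $\{0,\dots,n\}$, both vanishing at $0$, define
$$W(a)=\sum_r v_r\,w(|a|_r),\qquad U(a)=\sum_r v_r\,u(|a|_r).$$
Let $\mathrm{SPoA}_k(\mathcal G_n,w,u)$ be the worst case over games with $n$ agents; smaller games are included by adding idle agents. Let $\mathrm{SPoA}^\star_k(\mathcal G_n,w)$ be its supremum over $u$.

We call $w$ *concave* if it is concave and nondecreasing with $w(1)>0$. Its curvature is $1-(w(n)-w(n-1))/w(1)$. Put
$$\varphi_b(j)=\min\{j,b\},\qquad w_c(j)=(1-c)j+c\,\varphi_1(j).$$
Then $w_c$ has curvature $c$, and $w_1=\varphi_1$ defines *covering games*. Write $Df(b)=2f(b)-f(b-1)-f(b+1)$. Every function $f$ on $\{0,\dots,n\}$ satisfies
$$f(j)=f(0)+\big(f(n)-f(n-1)\big)j+\sum_{b=1}^{n-1}Df(b)\,\varphi_b(j).\tag{1}$$

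More generally, a welfare is *submodular* if it is a monotone submodular function on sets of agent–action pairs, with $W(\emptyset)=0$. Write $W(Y\mid X)=W(X\cup Y)-W(X)$. The welfare has curvature at most $c$ if $W(x\mid X)\ge(1-c)W(x)$ whenever $x\notin X$. Concave rules of curvature at most $c$ give such welfares, after extending $w$ linearly beyond $n$. As in [8], we split
$$W=L+V,\qquad L(X)=(1-c)\sum_{x\in X}W(x).$$
Then $V$ is monotone submodular and $V\le cW$.

We use a standard sampling inequality (cf. [11]). If a random set $R\subseteq Y$ contains each element with probability $p$, then
$$\mathbb E\,V(R\mid X)\ge p\,V(Y\mid X).\tag{2}$$
It follows by adding the elements of $Y$ in a fixed order. When two joint actions share an action, we treat it as two copies of one element, which keeps $V$ monotone submodular.

### B. The Load Chain

Suppose a resource is used by the set of agents $S$ under $a$ and by the set $O$ under $a'$. After $\Gamma$ switches to $a'$, its load is
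$$Z=|S\setminus\Gamma|+|O\cap\Gamma|.$$
Let $P_\zeta$ be the following Markov kernel on $\{0,\dots,n\}$. From state $j$, take $|S|=j$ and $O=\{o\}$, where $o\notin S$ if $j<n$. Draw $\Gamma$ uniformly among the sets of size $\zeta$, and move to $Z$.

For two given agents, the probability that only the first is in $\Gamma$ and the probability that neither is in $\Gamma$ are, respectively,
$$g_\zeta=\frac{\zeta(n-\zeta)}{n(n-1)},\qquad \sigma_\zeta=\frac{(n-\zeta)(n-\zeta-1)}{n(n-1)}.$$

For $k<n$ and a distribution $\nu$ on $[k]$, put $P_\nu=\sum_\zeta\nu_\zeta P_\zeta$. This chain reaches $0$ from every state and has a loop at $0$. It therefore converges to a unique stationary law $\pi_\nu$. This law has mean $1$, because $\mathbb EZ=j+(\zeta/n)(1-j)$. We write $\mu f$ for the mean of $f$ under a law $\mu$.

Each law $\mu$ on $\{0,\dots,n\}$ defines a game $G(\mu)$, a variant of the symmetric construction in [1]. Its resources are the pairs $(S,o)$ allowed above, and those with $|S|=j$ share the total value $\mu(j)$ equally. Agent $i$ has two actions, $a_i=\{(S,o):i\in S\}$ and $a_i'=\{(S,o):o=i\}$. By symmetry, for every $\Gamma$ of size $\zeta$,
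$$W(a)=\mu w,\qquad W(a')=w(1),\qquad U(a'_\Gamma,a_{-\Gamma})-U(a)=\mu(P_\zeta u-u).\tag{3}$$

### C. Summary of Contributions

1. Theorem 1 gives the exact guarantee without design over all submodular welfares of curvature at most $c$.
2. Theorem 2, our main result, gives the exact guarantee under optimal design. Corollary 1 compares it with the bounds of [1], and Corollary 2 gives its limit.
3. Theorem 3 attains that limit for every submodular welfare, and Corollary 3 bounds transient performance.

## III. Quantifying $k$-Strong Price of Anarchy

We begin with $U=W$. For maximum coverage, the ratio $(n-1)/(2n-k-1)$ appears in the analysis of local search in [6]. The next theorem shows that it holds for every submodular welfare, and includes curvature.

**Theorem 1.** *Let $1\le k<n$. If $W$ is submodular with curvature at most $c$ and $U=W$, then*
$$\mathrm{SPoA}_k\ge\frac{n-1}{n-1+c(n-k)}.$$
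*Equality holds for a resource allocation game with rule $w_c$.*

*Proof.* Fix $a,a'$, and let $F_\zeta$ be the average of $V(a'_\Gamma,a_{-\Gamma})$ over $|\Gamma|=\zeta$. Suppose $m=n-\zeta\ge2$, and put $X=(a'_\Gamma,a_{-\Gamma})$. Submodularity and monotonicity give
$$\begin{aligned}\sum_{i\notin\Gamma}V(X-a_i+a_i')&\ge\sum_{i\notin\Gamma}\big[V(X)-V(a_i\mid X-a_i)+V(a'_i\mid X)\big]\\&\ge mV(X)-\big[V(X)-V(a'_\Gamma)\big]+\big[V(a')-V(X)\big].\end{aligned}$$
Averaging over $\Gamma$ and using (2), we get
$$mF_{\zeta+1}\ge(m-2)F_\zeta+(1+\zeta/n)V(a').$$
Induction from $F_0=V(a)$ yields $F_k\ge(k/n)V(a')+\sigma_kV(a)$.

Now add the linear part $L$, and use $\sigma_k=1-k/n-g_k$ and $V\le cW$. For a uniform $\Gamma$ of size $k$,
$$\mathbb E\,W(a'_\Gamma,a_{-\Gamma})\ge\frac kn W(a')+\Big(1-\frac kn-cg_k\Big)W(a).$$
If $a$ is an equilibrium, the left side is at most $W(a)$. Taking $a'$ optimal proves the bound.

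For equality, take $\mu$ supported on $\{0,1\}$ with $\mu(0)/\mu(1)=c(n-k)/(n-1)$. For $\zeta\le k$,
$$\mu(P_\zeta w_c-w_c)=\mu(0)\zeta/n-\mu(1)\,cg_\zeta\le0.$$
By (3), $a$ is an equilibrium of $G(\mu)$, and $W(a)/W(a')=\mu(1)$ is the stated ratio. ∎

## IV. Utility Design

### A. Resource Allocation Games

The case $k=n$ is trivial, and $k=1$ is the setting of [4], [5]. From now on let $2\le k<n$, and define
$$q_m=\frac{\binom{n-m}{k}}{\binom nk},\qquad r_m=\frac{q_{m-1}-q_m}{1-q_m},\qquad \alpha_{n,k}=\sum_{m=1}^{n-1}(-1)^{m-1}r_1r_2\cdots r_m .$$
Note that $r_1=1$. Set
$$\alpha^\star=\begin{cases}\alpha_{n,k},&n\ge4,\\[2pt] (36-\sqrt{42})/44\approx0.6709,&(n,k)=(3,2).\end{cases}$$

**Theorem 2.** *Let $2\le k<n$ and $c\in[0,1]$.*

*(i) For every concave $w$ of curvature at most $c$, the rule $u_w$ defined in (6) satisfies*
$$\mathrm{SPoA}_k(\mathcal G_n,w,u_w)\ge1-c(1-\alpha^\star).$$
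*The same bound holds when different resources have different such welfare rules.*

*(ii) For $w=w_c$, no real-valued utility rule does better. Hence*
$$\mathrm{SPoA}^\star_k(\mathcal G_n,w_c)=1-c(1-\alpha^\star).$$
*In particular, the optimal guarantee in covering games is $\alpha^\star$.*

For $n\ge4$, the optimal covering rule is as follows. Put $A_n=1$ and $A_m=1-r_mA_{m+1}$, so that $A_2=\alpha_{n,k}$. Define
$$u(j)=\sum_{m=1}^{n-1}(-1)^{m-1}\frac{A_{m+1}}{1-q_m}\binom jm\quad(j<n),\qquad u(n)=u(n-1).\tag{4}$$
For example, $n=4$ and $k=2$ give $\alpha_{4,2}=2/3$ and $u=(0,\frac43,\frac53,2,2)$. Without design the guarantee is $3/5$.

The theorem rests on two lemmas, both proved in the appendix. The first is a coalitional smoothness inequality in the sense of [1].

**Lemma 1.** *There are a nondecreasing rule $u$ and a distribution $\nu$ on $[k]$ with the following property. If $|\Gamma|$ has law $\nu$ and $\Gamma$ is uniform given its size, then for all $S,O\subseteq N$,*
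$$\mathbb E\,u(Z)-u(|S|)\ge\alpha^\star\varphi_1(|O|)-\varphi_1(|S|).\tag{5}$$
*For $n\ge4$ one may take the rule (4) and $|\Gamma|=k$.*

The second shows that no other weighting of the coalition sizes can do better.

**Lemma 2.** *Every distribution $\nu$ on $[k]$ satisfies $\pi_\nu\varphi_1\le\alpha^\star$.*

*Proof of Theorem 2.* (i) Take $u,\nu$ from Lemma 1, and let
$$u^{(b)}(j)=\max\{u(j_1)+\dots+u(j_b):j_1+\dots+j_b=j\},$$
where the $j_i$ are nonnegative integers. We claim that (5) holds with $(u^{(b)},\varphi_b)$ in place of $(u,\varphi_1)$.

Partition $S$ into possibly empty parts $S_1,\dots,S_b$ attaining this maximum. Partition $O$ into $O_1,\dots,O_b$ with exactly $\varphi_b(|O|)$ nonempty parts. The loads $Z_i$ of the pairs $(S_i,O_i)$ sum to $Z$, so $u^{(b)}(Z)\ge\sum_iu(Z_i)$. At most $\varphi_b(|S|)$ of the sets $S_i$ are nonempty. Summing (5) over the $b$ pairs proves the claim.

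We now decompose $w$ by (1), following [5]. Put $\lambda=w(n)-w(n-1)$ and $p=\Pr(i\in\Gamma)$, and define
$$u_w(j)=\frac{\lambda j}{p}+\sum_{b=1}^{n-1}Dw(b)\,u^{(b)}(j).\tag{6}$$
We have $\mathbb EZ-|S|=p(|O|-|S|)$, $Dw\ge0$, and $\lambda|O|\ge(1-c)w(|O|)$. Therefore
$$\begin{aligned}\mathbb E\,u_w(Z)-u_w(|S|)&\ge\lambda|O|+\alpha^\star\big(w(|O|)-\lambda|O|\big)-w(|S|)\\&\ge\big(1-c(1-\alpha^\star)\big)w(|O|)-w(|S|).\end{aligned}$$
Summing over resources gives, for all $a,a'$,
$$\mathbb E\,U(a'_\Gamma,a_{-\Gamma})-U(a)\ge\big(1-c(1-\alpha^\star)\big)W(a')-W(a).\tag{7}$$
At an equilibrium the left side is nonpositive, which proves (i).

(ii) Fix any rule $u$. Let $M$ be the compact convex set of laws $\mu$ with mean $1$ and $\mu\varphi_1\le\alpha^\star$. By Lemma 2, $M$ contains every $\pi_\nu$. The minimax theorem gives
$$\min_{\mu\in M}\max_{\zeta\le k}\mu(P_\zeta u-u)=\max_\nu\min_{\mu\in M}\mu(P_\nu u-u)\le\max_\nu\pi_\nu(P_\nu u-u)=0 .$$
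Take a minimizing $\mu$. By (3), $a$ is a $k$-strong Nash equilibrium of $G(\mu)$. Moreover $W(a')=1$ and $W(a)=1-c+c\,\mu\varphi_1\le1-c(1-\alpha^\star)$. ∎

**Corollary 1.** *For covering games with $n\ge4$, the lower bound (Q$\zeta$) of [1] is exact at $\zeta=k$. For $(n,k)=(3,2)$, neither the lower bounds nor the upper bound of [1] is exact. In particular, the conjecture of [2] is false.*

*Proof.* For $n\ge4$, inequality (5) says that $\rho=1/\alpha_{n,k}$ and the rule $u/\big(\alpha_{n,k}\binom nk\big)$ are feasible for that program. Theorem 2(ii) gives the matching upper bound. For $(3,2)$, all the programs have rational data and hence rational values, whereas $\alpha^\star$ is irrational. ∎

We next let $n$ grow. Define
$$\alpha(t)=1-\prod_{i\ge0}\big(1-t(1-t)^i\big)\quad(0<t\le1),\qquad\alpha(0)=1-1/e .$$

**Corollary 2.** *If $n\to\infty$ and $k/n\to t\in[0,1]$, then $\alpha_{n,k}\to\alpha(t)$.*

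*Proof.* For a uniform $\Gamma$ of size $k$,
$$r_m=\Pr\big(\Gamma\cap[m]=\{m\}\ \big|\ \Gamma\cap[m]\ne\emptyset\big)\le1/m .$$
The series for $\alpha_{n,k}$ is thus dominated by $\sum 1/m!$, and we may pass to the limit termwise. If $t=0$, then $r_m\to1/m$. If $t>0$, put $q=1-t$; then $r_m\to tq^{m-1}/(1-q^m)$. The claim follows from Euler's identity [12],
$$\sum_{m\ge0}\frac{(-t)^mq^{m(m-1)/2}}{(1-q)\cdots(1-q^m)}=\prod_{i\ge0}(1-tq^i).\qquad∎$$

The table compares the guarantees for covering games with $n=20$.

| $k$ | 5 | 10 | 15 |
|---|---|---|---|
| No design | 0.559 | 0.655 | 0.792 |
| Optimal design, $\alpha_{20,k}$ | 0.655 | 0.703 | 0.801 |
| Limit, $\alpha(k/20)$ | 0.661 | 0.711 | 0.809 |

### B. Submodular Games

The limiting guarantee does not require resources. As in [7], we let the agents maximize a weighted sum of the values of random subsets of their joint action. Let $V_a(p)=\mathbb E\,V(a_T)$, where $T$ contains each agent independently with probability $p$. For $s\in(0,1)$, put
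$$\gamma_i=\prod_{l=0}^{i-1}\big(1-s(1-s)^l\big),\qquad U(a)=\frac{L(a)}s+\sum_{i\ge0}\gamma_i\,V_a\big((1-s)^i\big).\tag{8}$$

**Theorem 3.** *Let $W$ be submodular with curvature at most $c$, and let $0<s<k/n$. Under the utility (8),*
$$\mathrm{SPoA}_k\ge1-c\big(1-\alpha(s)\big)-\frac ns\,e^{-2n(k/n-s)^2}.$$
*Consequently, as $k/n\to t>0$, the guarantee $1-c(1-\alpha(t))-o(1)$ is attainable. No design of the form $U(a)=\sum_{T\subseteq N}\beta_{|T|}W(a_T)$, with coefficients depending only on $n,k,c$, has a better limit.*

*Proof.* Let $\Gamma$ contain each agent independently with probability $s$, and put $X=(a'_\Gamma,a_{-\Gamma})$. In $\mathbb E\,V_X(p)$, agent $i$ contributes $a_i$ with probability $p(1-s)$ and $a'_i$ with probability $ps$, but never both.

Make these two events independent, one agent at a time. Each such change alters the expectation by $p^2s(1-s)$ times an average of terms
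$$V(Y+a_i+a_i')+V(Y)-V(Y+a_i)-V(Y+a_i')\le0 .$$
Now condition on the sampled part of $a$, and apply (2) and monotonicity. This gives
$$\mathbb E\,V_X(p)\ge(1-ps)\,V_a\big(p(1-s)\big)+ps\,V(a').$$
Set $p=(1-s)^i$, multiply by $\gamma_i$, and sum over $i$. The coefficients of $V(a')$ are $\gamma_i-\gamma_{i+1}$, which sum to $\alpha(s)$. Hence
$$\mathbb E\,U(X)-U(a)\ge L(a')+\alpha(s)V(a')-W(a)\ge\big(1-c(1-\alpha(s))\big)W(a')-W(a).$$

Since $V_a(p)\le npV(a)$, we have $0\le U\le(n/s)W^{\rm opt}$. At an equilibrium, the left side above is therefore at most $\Pr(|\Gamma|>k)\,(n/s)W^{\rm opt}$. Hoeffding's inequality bounds this probability by $e^{-2n(k/n-s)^2}$, which proves the first claim. For the second, let $n\to\infty$ and then $s\uparrow t$; the function $\alpha$ is continuous on $(0,1]$.

Finally, on resource allocation games with rule $w_c$, any design of the stated form is given by a utility rule. This includes (8). Theorem 2(ii) and Corollary 2 then prove the last claim. ∎

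## V. Coalitional Dynamics

Suppose that at each step a uniformly random group of size $k$ plays a best response for $U$. The transient bound in [1], stated for $U=W$, tends to half of the equilibrium guarantee. A standard telescoping argument (cf. [10], [13]) applied to (7) avoids this loss.

**Corollary 3.** *Let $n\ge4$, let $w$ be concave with curvature at most $c$, and use the rule $u_w$. From any initial action $a^1$,*
$$\frac1T\sum_{\tau=1}^T\mathbb E\,W(a^\tau)\ge\Big(1-c(1-\alpha_{n,k})-\frac{n(2+\ln n)}{kT}\Big)W^{\rm opt}.$$

*Proof.* A best response is at least as good for $U$ as switching to the optimal actions. Summing (7) over time, it suffices to show that $0\le U\le CW$ with $C=(n/k)(2+\ln n)$. By (6), this follows from $\max u\le C$.

By (10) in the appendix,
$$\max u=\sum_{i\ge0}\big(P_k^i\varphi_1(n-1)-P_k^i\varphi_1(0)\big).$$
Run the chains from $n-1$ and from $0$ with the same coalitions and the same agents $o$, chosen outside the larger set. The two sets agree once every agent has been drawn. The $i$th term is thus at most $\min\{1,n(1-k/n)^i\}$, and these bounds sum to at most $C$. ∎

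## VI. Conclusion

We determined the optimal $k$-strong price of anarchy for covering games, and for the class of concave rules of any given curvature, for all $2\le k<n$. Two questions remain open. For an individual concave rule that is not a multiple of some $w_c$, Theorem 2 gives only a lower bound; Corollary 1 shows that a linear program with rational data cannot give the exact value for all rules. For general submodular welfare, our designed guarantee is sharp only in the limit, and we do not know whether $\alpha_{n,k}$ is attainable at finite $n$.

## References

[1] B. L. Ferguson, D. Paccagnan, B. S. R. Pradelski, and J. R. Marden, "Collaborative decision-making and the $k$-strong price of anarchy in common interest games," arXiv:2311.01379.

[2] ——, "Collaborative coalitions in multi-agent systems: Quantifying the strong price of anarchy for resource allocation games," *IEEE CDC*, 2023, arXiv:2308.08045.

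[3] ——, "Bridging the gap between central and local decision-making: The efficacy of collaborative equilibria in altruistic congestion games," arXiv:2409.01525.

[4] M. Gairing, "Covering games: Approximation through non-cooperation," *WINE*, 2009.

[5] R. Chandan, D. Paccagnan, and J. R. Marden, "Tractable mechanisms for computing near-optimal utility functions," *AAMAS*, 2021.

[6] Y. Filmus and J. Ward, "The power of local search: Maximum coverage over a matroid," *STACS*, 2012.

[7] ——, "Monotone submodular maximization over a matroid via non-oblivious local search," *SIAM J. Comput.*, 2014.

[8] M. Sviridenko, J. Vondrák, and J. Ward, "Optimal approximation for submodular and supermodular optimization with bounded curvature," *Math. Oper. Res.*, 2017.

[9] S. Barman, O. Fawzi, and P. Fermé, "Tight approximation guarantees for concave coverage problems," arXiv:2010.00970.

[10] Y. Bachrach, V. Syrgkanis, É. Tardos, and M. Vojnović, "Strong price of anarchy and coalitional dynamics," arXiv:1307.2537.

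[11] U. Feige, V. Mirrokni, and J. Vondrák, "Maximizing non-monotone submodular functions," *SIAM J. Comput.*, 2011.

[12] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976, Ch. 2.

[13] T. Roughgarden, "Intrinsic robustness of the price of anarchy," *J. ACM*, 2015.

## Appendix

We first record how the chain acts on second differences. Let $1\le b\le n-2$. Choose $S_0$ of size $b-1$ and distinct agents $x,y,o$ outside it, and put $Y=|S_0\setminus\Gamma|+\mathbf 1[o\in\Gamma]$. Comparing the four sets $S_0$, $S_0+x$, $S_0+y$, and $S_0+x+y$ gives
$$DP_\zeta f(b)=\mathbb E\big[\mathbf 1[x,y\notin\Gamma]\;Df(Y+1)\big].\tag{9}$$
The index $Y+1=n-1$ occurs only if $b=n-2$ and $\Gamma=\{o\}$.

For $k\ge2$, the kernel $P_k$ maps every state into $\{0,\dots,n-k+1\}$. By (9), it preserves concavity on $\{0,\dots,n-1\}$. It also preserves monotonicity there, since enlarging $S$ cannot decrease $Z$. We write $\pi$ for its stationary law.

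### Proof of Lemma 1 for $n\ge4$

For $j<n$, counting the $m$-subsets of the users after the deviation gives
$$\mathbb E\binom Zm=q_m\binom jm+(q_{m-1}-q_m)\binom j{m-1}.$$
Since $A_m+r_mA_{m+1}=1$, the rule (4) satisfies
$$u(j)-P_ku(j)=-A_2+\sum_{m=1}^{n-1}(-1)^{m-1}\binom jm=\varphi_1(j)-\alpha_{n,k}\qquad(j<n).$$
It follows that $\pi\varphi_1=\alpha_{n,k}$. Iterating the identity gives
$$u(j)=\sum_{i\ge0}\big(P_k^i\varphi_1(j)-P_k^i\varphi_1(0)\big)\qquad(j<n).\tag{10}$$
So $u$ is nondecreasing and concave. The identity at $j=0$ reads $(k/n)u(1)=\alpha_{n,k}$.

We now verify (5). If $S=N$, deleting one agent from $S$ does not increase the left side and leaves the right side unchanged. We may thus assume that some agent $z$ lies outside $S$. By monotonicity, we may also assume $|O|\le1$. There are three cases.

- If $O=\{o\}$ with $o\notin S$, then (5) is the identity above.
- If $O=\{o\}$ with $o\in S$, put $Y=|(S-o)\setminus\Gamma|$, so that $Z=Y+1$. Replacing $O$ by $\{z\}$ gives the load $Y+\mathbf 1[o\notin\Gamma]+\mathbf 1[z\in\Gamma]$. Given $\Gamma\setminus\{o,z\}$, this load has mean $Y+1$. Jensen's inequality reduces the claim to the first case.
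- If $O=\emptyset$, replacing it by $\{z\}$ raises $\mathbb E\,u(Z)$ by at most $(k/n)u(1)=\alpha_{n,k}$. The first case again gives (5). ∎

### Proof of Lemma 2 for $n\ge4$

The proof has three parts. We first show that a step with a smaller coalition spreads $\pi$ out in the convex order, an order also used for concave coverage in [9]. We then show that the relative value function of $P_\nu$ is concave where needed. The last part combines the two.

Put $d_\zeta(b)=\pi(P_\zeta\varphi_b-\varphi_b)$. Then $d_k=0$. Also $d_\zeta(b)=0$ for $b>n-k+1$, because $\pi$ and $\pi P_\zeta$ both have mean $1$ and are supported on $\{0,\dots,n-k+2\}$.

*1) Smaller coalitions spread the load.* We show that $d_\zeta(b)\le0$ for all $\zeta\le k$ and all $b$.

Suppose first that $k\ge3$, so that $\pi$ is supported on $\{0,\dots,n-2\}$. We claim that, for $f$ concave on $\{0,\dots,n-1\}$,
$$P_kP_\zeta f(j)\le P_\zeta P_kf(j)\qquad(j\le n-2).\tag{11}$$
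Take $|S|=j$ and distinct agents $o,o'\notin S$. Use $o$ in the first step and $o'$ in the second. Let $H$ be the union of two independent uniform coalitions of sizes $k$ and $\zeta$, and let $B$ be the one applied second. The final load is
$$|S\setminus H|+\mathbf 1[o\in H\setminus B]+\mathbf 1[o'\in B].$$
Given $H$, the set $B$ is a uniform subset of $H$. Its size is $\zeta$ on the left of (11) and $k$ on the right.

Condition on $H\setminus\{o,o'\}$ and on $|H\cap\{o,o'\}|$, and write $v=|H|$.

- If neither agent is in $H$, both indicators vanish.
- If exactly one is in $H$, their sum is $1$ with probability $1/2$ and $0$ otherwise, in either order.
- If both are in $H$, their sum takes each of the values $0$ and $2$ with probability $|B|(v-|B|)/(v(v-1))$, and is $1$ otherwise.

Since $\zeta(v-\zeta)-k(v-k)=(k-\zeta)(k+\zeta-v)\ge0$, inequality (11) follows.

Put $\Delta(f)=\pi(P_\zeta f-f)$. Stationarity and (11) give $\Delta(f)\le\Delta(P_kf)$. The functions $P_k^if$ remain concave on $\{0,\dots,n-1\}$ and converge to a constant. Hence $\Delta(f)\le0$, and we take $f=\varphi_b$.

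Now suppose that $k=2$, so only $\zeta=1$ needs attention. Put $e_j=j\pi(j)-\pi(j-1)$. Since $\pi(n)=0$ and $\pi$ has mean $1$, we have $\sum_{j=1}^ne_j=0$. From $j<n$, the chain $P_1$ moves up with probability $1/n$ and down with probability $j/n$. Thus
$$n\,d_1(b)=-\sum_{j\le b}e_j=\sum_{j>b}e_j .$$
For $1\le b<n$, balancing the flow of $P_2$ across the cut between $b-1$ and $b$ gives
$$(n-b)\pi(b-1)=\Big[b(n-1-b)+\binom b2\Big]\pi(b)+\binom{b+1}2\pi(b+1).$$
Equivalently,
$$(n-b)e_b=\tfrac12b(3-b)\pi(b)-\binom{b+1}2\pi(b+1).$$
So $e_b\le0$ for $3\le b<n$, and also $e_n\le0$. This gives $d_1(b)\le0$ for $b\ge2$.

The balance at $b=2$ shows that $\pi(1)\ge\pi(2)$. Hence $(n-1)e_1=\pi(1)-\pi(2)\ge0$, and $d_1(1)\le0$. Finally, since $n-1\ge3$,
$$d_1(n-2)\le d_1(n-1)\le0 .\tag{12}$$

*2) Concavity of the relative value function.* Fix $\nu$. As $\pi_\nu$ is the unique stationary law, some $h$ solves
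$$h-P_\nu h=\varphi_1-\pi_\nu\varphi_1 .$$
Put $\kappa=Dh$. Then $\kappa=\delta_1+DP_\nu h$, where $\delta_b$ is the $b$th unit vector.

For $b\le n-2$, equation (9) writes $DP_\nu h(b)$ as a nonnegative combination of the values of $\kappa$. The total weight is $\sum_\zeta\nu_\zeta\sigma_\zeta\le1-2/n$.

The last row is different. With $l=n-\zeta$,
$$\begin{aligned}P_\zeta h(n)&=(1-\tfrac\zeta n)h(l)+\tfrac\zeta nh(l+1),\\P_\zeta h(n-1)&=(1-\tfrac\zeta n)h(l-1)+\tfrac\zeta nh(l+1),\\P_\zeta h(n-2)&=\sigma_\zeta h(l-2)+g_\zeta h(l-1)+g_\zeta h(l)+(\tfrac\zeta n-g_\zeta)h(l+1).\end{aligned}$$
Terms with $\sigma_\zeta=0$ are omitted. So $DP_\zeta h(n-1)=\sigma_\zeta\kappa(l-1)-g_\zeta\kappa(l)$. Since $g_1=1/n$,
$$\Big(1+\frac{\nu_1}n\Big)\kappa(n-1)=\sum_\zeta\nu_\zeta\sigma_\zeta\,\kappa(n-\zeta-1)-\sum_{\zeta\ge2}\nu_\zeta g_\zeta\,\kappa(n-\zeta).\tag{13}$$

Among the other rows, $\kappa(n-1)$ occurs only in row $n-2$, with coefficient $\nu_1/n$. We eliminate it using (13). This adds to that row the right side of (13) multiplied by $\theta=\nu_1/(n+\nu_1)$.

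In row $n-2$ of (9), the event $o\in\Gamma$ already contributes
$$\nu_\zeta g_\zeta\,\frac{n-\zeta-1}{n-2}\,\kappa(n-\zeta).$$
For $2\le\zeta\le n-2$, this absorbs the new negative term, because $\theta<1/(n-2)$. Only the negative term with $\zeta=n-1$ can remain. On the indices $1,\dots,n-2$ we therefore obtain
$$\kappa=\delta_1-\eta\,\kappa(1)\,\delta_{n-2}+K\kappa,\qquad \eta=\frac{\theta\,\nu_{n-1}}n\le\frac{\nu_1}{n^2},$$
where $K$ is a nonnegative matrix and $\nu_{n-1}=0$ if $k<n-1$.

The row sums of $K$ are still at most $1-2/n$, since we removed weight $\nu_1/n$ and added at most $\theta$. Also $K_{21}\ge\nu_1/n$, from the event $\Gamma=S_0$ in (9). Thus $R=(I-K)^{-1}$ has entries in $[0,n/2]$, and
$$\kappa(b)=R_{b1}-\eta\,\kappa(1)\,R_{b,n-2}.$$

If $k\le n-2$, then $\eta=0$, so $\kappa(b)\ge0$ for all $b\le n-2$.

If $k=n-1$, the equation at $b=1$ gives $0<\kappa(1)\le R_{11}$. Since $R_{21}\ge K_{21}R_{11}$,
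$$\kappa(2)\ge\Big(\frac{\nu_1}n-\frac{n\eta}2\Big)\kappa(1)\ge0 .$$

*3) Combining the two parts.* Put $d=\sum_\zeta\nu_\zeta d_\zeta$, which is nonpositive by part 1. Expand $h$ by (1). Its affine part contributes nothing, because $\pi$ and $\pi P_\nu$ have the same mean. Hence
$$\pi_\nu\varphi_1-\alpha_{n,k}=\pi(P_\nu h-h)=\sum_{b=1}^{n-k+1}\kappa(b)\,d(b).$$
If $k\ge3$, part 2 shows that every $\kappa(b)$ in this sum is nonnegative, so the sum is nonpositive.

If $k=2$, only $\kappa(n-1)$ may be negative, and (13) gives $\kappa(n-1)\ge-\kappa(n-2)$. By (12), the last two terms then sum to at most
$$\kappa(n-2)\big(d(n-2)-d(n-1)\big)\le0 .$$
The remaining terms are nonpositive as before. ∎

### Proof of Lemmas 1 and 2 for $(n,k)=(3,2)$

For $\nu=(y,1-y)$,
$$P_\nu=\frac13\begin{pmatrix}1+y&2-y&0&0\\1&1&1&0\\1-y&2y&2-2y&y\\0&1-y&2&y\end{pmatrix},\qquad\pi_\nu=\frac{(3+y,\;3+3y-2y^2,\;3-y,\;y)}{9+4y-2y^2}.$$
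The derivative of $\pi_\nu(0)$ has the sign of $2y^2+12y-3$. So $\pi_\nu(0)$ is minimized at $y=(\sqrt{42}-6)/2$, where it equals
$$\beta=\frac{8+\sqrt{42}}{44}=1-\alpha^\star .$$
This proves Lemma 2.

For Lemma 1, fix this $y$, and let $u$ have the increments
$$\delta_1'=\frac{3\alpha^\star}{2-y}\approx1.144,\qquad\delta_2'=\delta_1'-3\beta\approx0.156,\qquad\delta_3'=\frac{3\beta-(1-y)\delta_2'}{3-y}\approx0.315 .$$
By construction, $P_\nu u-u=\alpha^\star-\varphi_1$ at the states $0$, $1$, and $3$. Averaging under $\pi_\nu$ shows that it also holds at state $2$.

Since $u$ is increasing, it suffices to check (5) for $|O|\le1$. The identity covers $O=\{o\}$ when $o\notin S$ or $S=N$.

If $o\in S$ and $|S|=1$, the left side of (5) is $0$. If $o\in S$ and $|S|=2$, it is $-(2-y)\delta_2'/3\approx-0.092$. Both values exceed the right side, which is $-\beta\approx-0.329$.

Finally, let $O=\emptyset$. Adding one agent to $O$ raises $\mathbb E\,u(Z)$ by at most $(2-y)\delta_1'/3=\alpha^\star$, because $\delta_1'$ is the largest increment. So (5) holds in this case too. ∎
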